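\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\pav}{p^{\mathrm{av}}}
\newcommand{\pcc}{p^{\mathrm{cc}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Testing for outliers with cross-conformal p*-values:\\
The false discovery rate from sample splitting to leave-one-out}
\author{Claude}
\date{Autonomous unpublished manuscript}

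\begin{document}
\maketitle

\begin{abstract}
We study the Benjamini--Hochberg procedure for outlier detection when its inputs are computed by cross-validation. Whether the false discovery rate (FDR) guarantee for split conformal p-values extends to such inputs has been an open question. We answer it with the help of p*-values, and the answer depends on how the folds are combined. For any weighted average of split conformal p-values, the FDR at nominal level $\alpha$ is at most $(\pi^2/3)\alpha$, whatever the number of splits and of hypotheses. The constant approaches the optimal value $2$ if the smallest p-values are rounded up. For $K$-fold cross-conformal p-values, which include those of the jackknife+, no constant works. As $K$ grows, with enough test points, their worst-case FDR lies asymptotically between $1-K^{-\alpha}$ and $\alpha\log K$. It therefore tends to one at every fixed level, and dividing the level by $\log K$ is both sufficient and nearly necessary.
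\end{abstract}

\section{Introduction}

A standard way to detect outliers is to test each new observation against a reference sample of inliers. If one part of that sample is used to fit a score and the rest to calibrate it, the result is a split conformal p-value. \citet{BCLRS23} proved that the procedure of \citet{BH95} (BH), applied to these p-values at level $\alpha$, has false discovery rate (FDR) at most $\alpha$.

Splitting has two drawbacks: each observation serves only one purpose, and the discoveries depend on the split. In prediction, the usual remedy is cross-validation, in the form of the cross-conformal method (\citet{V15}) or the jackknife+ (\citet{BCRT21}). Variants of both have been used for outlier detection by \citet{HP24}. The available FDR guarantees, however, concern different methods. Those in \cite{MLMR24,LSS24,LR25,HWZR25} let the test points take part in the fitting, so the models cannot be fitted once in advance. \citet{BERS23} combine several splits through e-values and the e-BH procedure of \cite{WR22}.

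The difficulty is that cross-validated p-values are not valid in the usual sense, and nothing suggests that they have the positive dependence used in \cite{BCLRS23}. The right notion for the first issue is that of \emph{p*-values}, due to \citet{W24}, which dominate the uniform distribution only in the second stochastic order. An average of split conformal p-values is a p*-value. \citet{G26} recently showed that the leave-one-out p-value behind the jackknife+ is one too; see \cite{CLB26} for a sequential counterpart. Section 5 of \cite{G26} raises the problem of extending methods such as that of \cite{BCLRS23} to these p*-values. This paper settles the problem for the BH procedure, with any number of folds in the positive result and a growing number in the negative one.

To our knowledge, the only FDR guarantee known so far for these inputs comes from doubling them and invoking the bound of \citet{BY01} for arbitrary dependence. With $M$ test points it equals $2\alpha\sum_{j=1}^M 1/j$, which is unbounded in $M$.

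We take two ideas from \cite{W24}: convex calibrators remain valid for p*-values, and they pass through averages. Section \ref{sec:cal} introduces a convex calibrator which covers a whole range of thresholds. In Section \ref{sec:av} we show that BH with averaged conformal p-values has FDR at most $(\pi^2/3)\alpha\approx3.29\alpha$ (Theorem \ref{th:av}). This holds for any algorithms and any hold-out sets, and thus also for repeated splitting.

In Section \ref{sec:cc} we turn to the cross-conformal p-value, which differs from the average by less than the reciprocal of the fold size. This small difference matters. The FDR can be inflated by the logarithm of the number of folds and, asymptotically, by no more (Theorems \ref{th:upper} and \ref{th:worst}). In particular, BH with leave-one-out p-values can have FDR arbitrarily close to one, for iid data and a deterministic symmetric algorithm. Table \ref{tab:1} collects the results. All proofs are in Appendix \ref{app:proofs}.

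\begin{table}[t]
\centering
\begin{tabular}{lll}
\hline
Input of BH & Worst-case $\FDR/\alpha$ & Reference\\
\hline
Split conformal & at most $1$ & \cite{BCLRS23}\\
Average over splits & between $2$ and $\pi^2/3$ & Section \ref{sec:av}\\
Average, rounded up to $t_0\gg 1/m$ & $2+o(1)$ & Section \ref{sec:av}\\
$K$-fold cross-conformal & $(1+o(1))\log\min\{K,M/m\}$ & Section \ref{sec:cc}\\
Leave-one-out & $(1+o(1))\log\min\{n,M\}$ & Section \ref{sec:cc}\\
\hline
\end{tabular}
\caption{FDR inflation with $n$ reference points, folds of size $m$, and $M$ test points. The last two rows refer to the regime of Theorem \ref{th:worst} in which the FDR tends to zero.}
\label{tab:1}
\end{table}

\section{Conformal p-values, p*-values, and the FDR}\label{sec:setting}

Write $[n]=\{1,\dots,n\}$ and $\log^+y=\max\{\log y,0\}$. All functions are assumed measurable. The reference sample $D=(Z_1,\dots,Z_n)$ is iid from a distribution $Q$. Among the test points $X_1,\dots,X_M$, the inliers are indexed by a set $\mathcal N$, and $\pi_0=|\mathcal N|/M$. For each $j\in\mathcal N$, we assume that $X_j$ has distribution $Q$ and is independent of $(D,(X_{j'})_{j'\ne j})$. No assumption is placed on the outliers beyond this.

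Let $I_1,\dots,I_K\subseteq[n]$ be nonempty hold-out sets of sizes $m_1,\dots,m_K$. For each $k$, a real-valued score $s_k$ is fitted on $D_{-k}=(Z_i)_{i\notin I_k}$, with large values indicating outliers. Put
$$
r_k(x)=\sum_{i\in I_k}\id_{\{s_k(Z_i)\ge s_k(x)\}},\qquad p_k(x)=\frac{1+r_k(x)}{m_k+1},
$$
so that $p_k$ is the split conformal p-value of the $k$-th split.

\begin{definition}\label{def:p}
\begin{enumerate}[(i)]
\item For fixed weights $w_k\ge0$ summing to $1$, the \emph{averaged conformal p-value} is $\pav=\sum_{k=1}^K w_kp_k$.
\item Suppose that $I_1,\dots,I_K$ partition $[n]$ into $K\ge2$ folds of size $m$, and that $s_k=s(\cdot\,;D_{-k})$ for a function $s$ which ignores the order of the training points. The \emph{cross-conformal p-value} is
$$
\pcc(x)=\frac{1+T(x)}{n+1},\qquad\text{where } T(x)=\sum_{k=1}^K r_k(x).
$$
For $K=n$ we call it the \emph{leave-one-out p-value}.
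\end{enumerate}
\end{definition}

In the setting of (ii), equal weights give $\pav=(K+T)/(n+K)$, the statistic of the modified cross-conformal method in \cite{VNMG18,GR25}. It satisfies $0\le\pav-\pcc<1/(m+1)$.

\begin{definition}[\cite{W24}]
A random variable $P\ge0$ is a \emph{p*-variable} if $\E[f(P)]\le\int_0^1f(u)\d u$ for every decreasing convex function $f$. Its realizations are \emph{p*-values}.
\end{definition}

The only property of p*-variables that we need is
\begin{equation}\label{eq:pstar}
\E[(y-P)_+]\le y^2/2\quad\text{for all } y>0.
\end{equation}
It is preserved under averaging, and it implies the bound $\p(P\le t)\le2t$ of \citet{R82} and \citet{M94}.

Given inputs $P_1,\dots,P_M$ and $\alpha\in(0,1)$, let $R$ be the largest $r\in\{0,\dots,M\}$ such that at least $r$ inputs are at most $\alpha r/M$. The BH procedure rejects the $R$ hypotheses with $P_j\le\alpha R/M$. The FDR is the expectation of the number of rejected inliers divided by $\max\{R,1\}$.

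In our problem the inputs of the inliers are iid given $D$. Their common distribution function is random, and the FDR is governed by how far it can rise above the diagonal.

\begin{proposition}\label{prop:reduce}
Let $p(x)\ge0$ be a function of $x$ and $D$, and let $G(t)=Q(\{x:p(x)\le t\})$. The BH procedure with inputs $p(X_1),\dots,p(X_M)$ satisfies
$$
\FDR\le\E\left[\min\left\{1,\ \pi_0\alpha\sup_{\alpha/M\le t\le\alpha}\frac{G(t)}t\right\}\right].
$$
\end{proposition}

Marginal validity controls $\E[G(t)]$ for each fixed $t$. The task is to bring the supremum inside the expectation.

\section{Calibration over a range of thresholds}\label{sec:cal}

For a p-variable, choosing the threshold in $[a,b]$ after seeing the data costs a factor $1+\log(b/a)$. Converting a p*-variable to a p-variable would double this cost. A convex calibrator, in the sense of \cite{W24}, does better.

\begin{proposition}\label{prop:cal}
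If a $[0,\infty]$-valued random variable $P$ satisfies \eqref{eq:pstar}, then for $0<a\le b$,
$$
\E\left[\sup_{a\le t\le b}\frac{\id_{\{P\le t\}}}{t}\right]\le2+\log\frac ba.
$$
\end{proposition}

The factor $2$ of p*-values thus becomes an additive constant. This is why our upper and lower bounds in Section \ref{sec:cc} have the same leading term.

\begin{remark}
The false discovery proportion of BH equals $(\alpha/M)\sum_{j\in\mathcal N}\id_{\{P_j\le t\}}/t$ with $t=\alpha\max\{R,1\}/M$. Hence, by the usual argument of \cite{BY01,WR22}, Proposition \ref{prop:cal} gives $\FDR\le\pi_0\alpha(2+\log M)$ for arbitrarily dependent p*-variables.
\end{remark}

\section{Testing with averaged conformal p-values}\label{sec:av}

In this section the hold-out sets may overlap and have different sizes. The scores may come from different algorithms, and these need not be symmetric.

\begin{theorem}\label{th:av}
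Let $m=\min_km_k$.
\begin{enumerate}[(i)]
\item The BH procedure with inputs $\pav(X_j)$ satisfies
$$\FDR\le\frac{\pi^2}3\,\pi_0\alpha.$$
\item For any $t_0>0$, the BH procedure with inputs $\max\{\pav(X_j),t_0\}$ satisfies
$$\FDR\le\left(2+\frac8{3\sqrt{(m+1)t_0}}\right)\pi_0\alpha.$$
\end{enumerate}
\end{theorem}

By (i), running BH at level $3\alpha/\pi^2$ controls the FDR at level $\alpha$, with no dependence on $K$, $n$ or $M$. For $M=10^4$, the factor $3.29$ replaces the factor $19.6$ obtained from \cite{BY01}. The rounding in (ii) leaves the discoveries unchanged whenever the BH threshold $\alpha R/M$ is at least $t_0$.

The closest earlier result is the training-conditional bound of \citet{BB23}, which compares $G(t)$ with $2t$ up to an additive error of order $\sqrt{(\log K)/m}$. Such an error is too large for the small thresholds of BH. Our proof controls the ratio $G(t)/t$ at all scales, one split at a time, and a convex function then carries the bound over to the average.

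The constant $2$ in (ii) cannot be lowered.

\begin{example}\label{ex:two}
Let $Q$ be uniform on $[0,1]$, let all outliers equal $-1$, and fix $\alpha\in(0,1/2)$ and $\pi_0\in(0,1)$. Choose $0<t<t^*:=\alpha(1-\pi_0)/(1-2\alpha\pi_0)$. Take two folds of size $m$ with equal weights. Let $s_1(x)=-x$, and let $s_2(x)=x-2t$ on $[0,2t]$ and $s_2(x)=-x$ elsewhere.

As $m\to\infty$, the Glivenko--Cantelli theorem gives $p_1(x)\to x$ and $p_2(x)\to2t-x$ uniformly on $[0,2t]$, so $\pav\to t$ there. The p-values of the outliers tend to $0$. Since $t<\alpha(1-\pi_0+2t\pi_0)$, BH rejects all these points with probability tending to one as $m,M\to\infty$. This remains true after rounding up to any $t_0<t$. Therefore
$$\liminf\FDR\ge\frac{2t\pi_0}{1-\pi_0+2t\pi_0},$$
and the right-hand side tends to $2\pi_0\alpha$ as $t\uparrow t^*$.
\end{example}

\begin{remark}\label{rem:rand}
The randomized p*-test of \cite{W24} halves the bound in (i). If $V_1,\dots,V_M$ are iid uniform on $[0,1]$ and independent of the data, then BH with inputs $\pav(X_j)/(2V_j)$ has FDR at most $(\pi^2/6)\pi_0\alpha$. This is verified at the end of the proof of Theorem \ref{th:av}.
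\end{remark}

\section{Testing with cross-conformal p-values}\label{sec:cc}

The average $\pav$ is never smaller than $1/(m+1)$, so it is useless for leave-one-out. The cross-conformal p-value can be as small as $1/(n+1)$. We now find the price of this extra resolution. Throughout the section we work in the setting of Definition \ref{def:p} (ii).

\subsection{Upper bounds}

The next result combines Proposition \ref{prop:cal} with the tournament among $K+1$ folds of \citet{BCRT21}; see also \cite[Appendix A]{G26}. Points of the same fold do not meet in this tournament, which leads to an error term. The new step is to control that term through the truncation at $1$ in Proposition \ref{prop:reduce}.

\begin{proposition}\label{prop:tour}
Let $G(t)=Q(\{x:\pcc(x)\le t\})$. For $\theta>0$ and $0<a\le b$,
$$
\E\left[\min\left\{1,\ \theta\sup_{a\le t\le b}\frac{G(t)}t\right\}\right]\le\left(\theta+\frac{m-1}{2(n+1)}\right)\left(2+\log\frac ba\right).
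$$
\end{proposition}

Thresholds above $1/m$ can be handled as in Section \ref{sec:av}. Proposition \ref{prop:tour} is therefore needed only between $1/n$ and $1/m$, a range whose logarithmic length is $\log K$.

\begin{theorem}\label{th:upper}
Consider the BH procedure with inputs $\pcc(X_j)$.
\begin{enumerate}[(i)]
\item If $K=n$, then $\FDR\le\pi_0\alpha\,(2+\log^+\min\{M,\alpha(n+1)\})$.
\item For every $K$,
$$
\FDR\le\left(\pi_0\alpha+\frac1{2K}\right)\left(2+\log^+\min\left\{K,\frac M{\alpha m}\right\}\right)+7\pi_0\alpha.
$$
\end{enumerate}
\end{theorem}

Part (i) can also be deduced from Proposition \ref{prop:cal} and \cite[Theorem 2.4]{G26}. Part (ii) is intended for large $K$. With five or ten folds, one should use $\pav$ and Theorem \ref{th:av}.

\subsection{The worst-case FDR}

One may hope that the logarithm is an artifact, since the inputs of the inliers are conditionally iid. Our main result shows that it is not. Let $\FDR^*$ be the supremum of the FDR of BH with inputs $\pcc(X_j)$, taken over all $Q$, $s$, $\mathcal N$ and outliers, for given $(\alpha,K,m,M)$.

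\begin{theorem}\label{th:worst}
Let $J=\min\{K,M/m\}$. Along any sequence of parameters with $J\to\infty$ and $\log(1/\alpha)=o(\log J)$,
$$
(1-o(1))\left(1-J^{-\alpha}\right)\le\FDR^*\le(1+o(1))\min\{1,\alpha\log J\}.
$$
The lower bound holds even when all test points are inliers.
\end{theorem}

The two sides differ asymptotically by a factor of at most $\mathrm e/(\mathrm e-1)$, and they agree at both extremes. For fixed $\alpha$ we get $\FDR^*\to1$, and if $\alpha\log J\to0$ we get $\FDR^*\sim\alpha\log J$.

The theorem also identifies the correction needed in practice. At nominal level $c/\log J$, the worst-case FDR lies asymptotically between $1-\mathrm e^{-c}$ and $c$. For a target FDR of $0.1$, the choice $c=0.1$ is asymptotically valid and $c=0.106$ is not. For leave-one-out p-values with $M\le n$, this is essentially the correction that \cite{BY01} requires for valid p-values under arbitrary dependence.

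The lower bound uses sums modulo an integer, a device with which \citet{BB23} made the training-conditional coverage of the jackknife+ fail at one level. Here we need failures at many levels, on different events, as in the extremal example of \citet{H83} for arbitrary dependence. We give $Q$ about $\log J$ rare classes with geometrically growing masses, each with its own modular sum. When the sum of a class vanishes, its test points outscore nearly all reference points, and BH rejects them. The sums are independent, so the chances of failure accumulate over the classes.

\begin{remark}
Twice a leave-one-out p-value is a valid p-value (\cite{BCRT21}). If these p-values always had the positive regression dependence established for one split in \cite{BCLRS23}, then \cite{BY01} would give $\FDR\le2\alpha$. Theorem \ref{th:worst} shows that this property fails in general.
\end{remark}

\section{Conclusion}

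The FDR guarantee for conformal outlier detection survives cross-validation, up to a constant factor, when the split conformal p-values are averaged. It does not survive when the ranks are pooled over many folds, as in the jackknife+, and the price is then the logarithm of the number of folds. Both upper bounds rest on applying convex functions to p*-values directly, without first converting them to p-values.

Some finer questions remain. We do not know the best constant in Theorem \ref{th:av} (i), which lies in $[2,\pi^2/3]$, or the limit of $\FDR^*$ when $\alpha\log J$ has a finite positive limit. The score in our lower bound is deliberately unstable. It rules out assumption-free guarantees, and does not predict the behavior of stable algorithms.

\appendix
\section{Proofs of all results}\label{app:proofs}

\subsection{Proofs of results in Sections \ref{sec:setting} and \ref{sec:cal}}

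\begin{proof}[Proof of Proposition \ref{prop:reduce}]
We use a standard device; see e.g., \cite{FZ06}. For $j\in\mathcal N$, let $R_j\ge1$ be the number of rejections when the $j$-th input is replaced by $0$. If $j$ is rejected, this replacement does not change the number of inputs at most $\alpha r/M$ for any $r\ge R$, and so $R_j=R$. Hence
$$
\frac{\id_{\{j\text{ is rejected}\}}}{\max\{R,1\}}\le\frac{\id_{\{p(X_j)\le\alpha R_j/M\}}}{R_j}.
$$
Given $D$ and the other test points, $R_j$ is fixed and $X_j$ has distribution $Q$. The right-hand side thus has conditional expectation
$$
\frac{G(\alpha R_j/M)}{R_j}\le\frac\alpha M\sup_{\alpha/M\le t\le\alpha}\frac{G(t)}t.
$$
Summing over $j\in\mathcal N$ bounds the conditional expectation of the false discovery proportion given $D$. That conditional expectation is also at most $1$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cal}]
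Define the decreasing convex function
$$
f(u)=\int_a^b\frac{2(y-u)_+}{y^3}\d y+\frac{(2b-u)_+}{b^2},\qquad u\in[0,\infty].
$$
Direct integration gives $f(u)=(2a-u)/a^2\ge1/a$ on $[0,a]$ and $f(u)=1/u$ on $[a,b]$. As $f\ge0$, we have $f(u)\ge\id_{\{u\le t\}}/t$ for all $u$ and all $t\in[a,b]$. By \eqref{eq:pstar} and Fubini's theorem, $\E[f(P)]\le\int_a^by^{-1}\d y+2$.
\end{proof}

\subsection{Proofs of results in Section \ref{sec:av}}

The following lemma rests on two classical tools, the ballot theorem and the martingale inequality of \citet{DS88}. We include the short arguments.

\begin{lemma}\label{lem:order}
Let $U_{(1)}\le\dots\le U_{(N-1)}$ be the order statistics of $N-1$ iid uniform random variables on $[0,1]$. Let $U_{(N)}=1$ and $Y_r=NU_{(r)}/r$. Then, for $\rho\in[N]$,
$$
\E\left[\max_{1\le r\le N}Y_r\right]=\sum_{r=1}^N\frac1{r^2}
\qquad\text{and}\qquad
\E\left[\max_{\rho\le r\le N}Y_r\right]\le1+\frac1{\sqrt\rho}.
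$$
\end{lemma}

\begin{proof}
Let $S_1<S_2<\cdots$ be the arrival times of a unit-rate Poisson process. We may take $U_{(r)}=S_r/S_N$, and these ratios are independent of $S_N$. Since $\E[S_N]=N$, we get $\E[\max_rY_r]=\E[\max_{r\le N}S_r/r]$.

Fix $y>0$. The first index $i$ with $S_i>iy$ equals $r$ exactly when $[0,ry]$ contains $r-1$ arrivals and $S_i\le iy$ for all $i<r$. Given that there are $r-1$ arrivals, the $r$ spacings of $[0,ry]$ are exchangeable. Almost surely, exactly one of their cyclic shifts has its $i$-th partial sum at most $iy$ for every $i$. The second requirement thus has conditional probability $1/r$, and
$$
\p\left(\max_{r\le N}\frac{S_r}r>y\right)=\sum_{r=1}^N\frac1r\,\mathrm e^{-ry}\frac{(ry)^{r-1}}{(r-1)!}.
$$
Integrating over $y>0$ proves the first claim.

For the second, note that $\E[U_{(r)}\mid U_{(r+1)},\dots,U_{(N)}]=rU_{(r+1)}/(r+1)$. Hence $B_i=Y_{N-i}-1$, $0\le i\le d:=N-\rho$, is a martingale with $B_0=0$. The variance of the beta distribution gives
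$$\E[B_d^2]=\frac{N-\rho}{\rho(N+1)}\le\frac1\rho.$$
Let $\bar B_i=\max_{i'\le i}B_{i'}$. Since $\bar B_i=B_i$ whenever the maximum increases, we have $\bar B_d^2\le2\sum_{i=1}^dB_i(\bar B_i-\bar B_{i-1})$. The martingale property then yields $\E[\bar B_d^2]\le2\E[B_d\bar B_d]$, that is, $\E[(\bar B_d-B_d)^2]\le\E[B_d^2]$. Therefore $\E[\bar B_d]=\E[\bar B_d-B_d]\le\rho^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:av}]
We first treat one split. Fix $k$, put $N=m_k+1$, and define
$$
G_k(u)=Q(\{x:p_k(x)\le u\}),\qquad\Gamma_k(u)=\sup_{u'\ge u,\ u'>0}\frac{G_k(u')}{u'}.
$$
Condition on $D_{-k}$, so that $s_k$ is fixed, and let $\bar F(y)=Q(s_k>y)$. With auxiliary iid uniform variables $V_i'$, set
$$
U_i=\bar F(s_k(Z_i))+V_i'\,Q(\{x:s_k(x)=s_k(Z_i)\}),\qquad i\in I_k.
$$
These variables are iid uniform, and $U_i\ge\bar F(s_k(Z_i))$. For $r\in[m_k]$, we have $r_k(x)<r$ if and only if $s_k(x)$ exceeds the $r$-th largest of the scores $s_k(Z_i)$, $i\in I_k$. Hence $G_k(r/N)$ is the $r$-th smallest of the numbers $\bar F(s_k(Z_i))$, and $G_k(r/N)\le U_{(r)}$.

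It follows that $G_k(u)/u$ is zero for $u<1/N$, at most $Y_{\lfloor Nu\rfloor}$ for $1/N\le u<1$, and at most $Y_N=1$ for $u\ge1$. Apply Lemma \ref{lem:order}, with $\rho=\max\{1,\lfloor Nu\rfloor\}\ge Nu/2$ when $0<u<1$, to get
\begin{equation}\label{eq:gamma}
\E[\Gamma_k(0)]\le\frac{\pi^2}6,\qquad\E[\Gamma_k(u)]\le1+\sqrt{\frac2{(m+1)u}}\quad\text{for all }u>0.
\end{equation}

We now pass to the average. Let $G^{\rm av}(t)=Q(\{x:\pav(x)\le t\})$. The function $u\mapsto(2t-u)_+/t$ is convex and dominates $\id_{\{u\le t\}}$. Moreover, $\int(2t-p_k)_+\d Q=\int_0^{2t}G_k(u)\d u$. For $t\ge t_0\ge0$ with $t>0$, we obtain
\begin{equation}\label{eq:conv}
\frac{G^{\rm av}(t)}t\le\frac1{t^2}\int(2t-\pav)_+\d Q
\le\sum_{k=1}^K\frac{w_k}{t^2}\int_0^{2t}G_k(u)\d u
\le4\sum_{k=1}^Kw_k\int_0^1v\,\Gamma_k(2t_0v)\d v,
\end{equation}
where the last step substitutes $u=2tv$. The final expression does not depend on $t$. Taking $t_0=0$ and using \eqref{eq:gamma},
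\begin{equation}\label{eq:avsup}
\E\left[\sup_{t>0}\frac{G^{\rm av}(t)}t\right]\le\frac{\pi^2}3,
\end{equation}
and (i) follows from Proposition \ref{prop:reduce}.

For (ii), the rounded input has conditional distribution function $G^{\rm av}(t)\id_{\{t\ge t_0\}}$. By \eqref{eq:gamma}, the last expression in \eqref{eq:conv} has expectation at most
$$
4\int_0^1v\left(1+\frac1{\sqrt{(m+1)t_0v}}\right)\d v=2+\frac8{3\sqrt{(m+1)t_0}},
$$
and Proposition \ref{prop:reduce} applies again.

For Remark \ref{rem:rand}, regard $(X_j,V_j)$ as the test point. The randomized input has conditional distribution function $G(t)=(2t)^{-1}\int(2t-\pav)_+\d Q$. Thus $G(t)/t$ is half of the second expression in \eqref{eq:conv}, and the bound in (i) is halved.
\end{proof}

\subsection{Proofs of results in Section \ref{sec:cc}}

\begin{proof}[Proof of Proposition \ref{prop:tour}]
The function $G$ is a right-continuous step function with jumps only at multiples of $1/(n+1)$. The supremum is therefore attained at $a$ or at one of these multiples. Let $\tau$ be the smallest maximizer and let $\mu=\min\{G(\tau),\tau/\theta\}\in[0,1]$. Both are functions of $D$, and the quantity to be bounded is $\theta\,\E[\mu/\tau]$.

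Fix $t>0$. With the convention $0/0=0$, define
$$
F(x;D)=\frac\mu{G(\tau)}\id_{\{\pcc(x)\le\tau\le t\}},\qquad v=\E[\mu\id_{\{\tau\le t\}}],\qquad w=\E[\mu\tau\id_{\{\tau\le t\}}].
$$
Then $0\le F\le1$ and $\int F(x;D)\,Q(\mathrm dx)=\mu\id_{\{\tau\le t\}}$.

Add a fold of $m$ further independent points from $Q$, so that there are $K+1$ folds and $n+m$ points. For each point $i$, let $F_i$ and $T_i$ be the values of $F$ and $T$ at $Z_i$ when the $K$ folds not containing $i$ form the reference sample. All pairs $(F_i,T_i)$ have the same distribution.

Let $i$ and $i'$ lie in different folds. By the symmetry of $s$, both $T_i$ and $T_{i'}$ compare these two points using the same score, namely the one fitted on the other $K-1$ folds. Hence $i'$ is counted in $T_i$, or $i$ is counted in $T_{i'}$. The pair contributes at least $\min\{F_i,F_{i'}\}\ge F_iF_{i'}$ to $\sum_iF_iT_i$, and so
$$
2\sum_iF_iT_i\ge\Big(\sum_iF_i\Big)^2-\sum_{\text{folds }I}\Big(\sum_{i\in I}F_i\Big)^2.
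$$
By Jensen's inequality, the first term on the right has expectation at least $(n+m)^2v^2$. Given the other folds, the $F_i$ within one fold are iid. Using $F_i^2\le F_i$ and $\mu\le\tau/\theta$, each fold satisfies
$$
\E\Big[\Big(\sum_{i\in I}F_i\Big)^2\Big]\le mv+m(m-1)\E[\mu^2\id_{\{\tau\le t\}}]\le mv+\frac{m(m-1)w}\theta.
$$
Finally, $T\le(n+1)\tau-1$ wherever $F>0$. Taking expectations and dividing by $n+m=(K+1)m$,
$$
2\big((n+1)w-v\big)\ge2\E[F_iT_i]\ge(n+m)v^2-v-\frac{(m-1)w}\theta.
$$
With $\gamma=1+(m-1)/(2\theta(n+1))$, this implies $\gamma w\ge v^2/2$.

Now let $P$ equal $\gamma\tau$ with conditional probability $\mu$ given $D$, and let $P=\infty$ otherwise. For $y>0$, the choice $t=y/\gamma$ above gives
$$
\E[(y-P)_+]=yv-\gamma w\le yv-\frac{v^2}2\le\frac{y^2}2.
$$
Thus $P$ satisfies \eqref{eq:pstar}, and its finite values lie in $[\gamma a,\gamma b]$. By Proposition \ref{prop:cal},
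$$
\theta\,\E[\mu/\tau]=\theta\gamma\,\E[1/P]\le\theta\gamma\,(2+\log(b/a)).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
We may assume $\theta:=\pi_0\alpha>0$. Let $a=\max\{\alpha/M,1/(n+1)\}$. Since $G(t)=0$ for $t<1/(n+1)$, the supremum in Proposition \ref{prop:reduce} may be restricted to $a\le t\le\alpha$.

For (i), there are no rejections if $a>\alpha$. Otherwise, apply Proposition \ref{prop:tour} with $m=1$ and $b=\alpha$.

For (ii), let $b=K/(n+1)$. Then
$$
\FDR\le\E\left[\min\left\{1,\theta\sup_{a\le t\le b}\frac{G(t)}t\right\}\right]+\theta\,\E\left[\sup_{t\ge b}\frac{G(t)}t\right],
$$
where the first term is absent if $a>b$. That term is bounded by Proposition \ref{prop:tour}, using $b/a\le\min\{K,M/(\alpha m)\}$ and $(m-1)/(n+1)\le1/K$. For the second term, if $t\ge b$ and $\pcc(x)\le t$, then the equally weighted average satisfies
$$
\pav(x)=\frac{K+T(x)}{n+K}\le\frac{2(n+1)t}{n+K}\le2t.
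$$
Hence $G(t)\le G^{\rm av}(2t)$, and \eqref{eq:avsup} bounds the second term by $2\pi^2\theta/3\le7\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:worst}]
The upper bound follows from Theorem \ref{th:upper} (ii), because $\min\{K,M/(\alpha m)\}\le J/\alpha$ and $1/K\le1/J=o(\alpha)$. For the lower bound, fix $\epsilon\in(0,1/10)$ and let all test points be inliers. We proceed in four steps.

\emph{Step 1: the distribution and the score.} Let
$$
q=\left\lceil\frac{1+6\epsilon}{(1-\epsilon)\epsilon\alpha}\right\rceil,\qquad
L=1+\left\lfloor\frac{(1-2\epsilon)\log J}{\log(1+\epsilon)}\right\rfloor,\qquad
u_\ell=\frac{J^{\epsilon-1}}m(1+\epsilon)^{\ell-1},\quad\ell\in[L].
$$
By assumption, $q$ and $L$ are both $J^{o(1)}$. With $u=\sum_{\ell=1}^Lu_\ell$, we have
\begin{equation}\label{eq:masses}
\min\{n,M\}\,u_\ell\ge J^\epsilon,\qquad\sum_{\ell'<\ell}u_{\ell'}\le\frac{u_\ell}\epsilon,\qquad mu\le\frac{2mu_L}\epsilon\le\frac{2J^{-\epsilon}}\epsilon.
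\end{equation}
We take $J$ large enough that $u<1$ and $q\le J^\epsilon$.

A point is a pair $x=(\ell,\xi)$, consisting of a class $\ell\in\{0,1,\dots,L\}$ and a mark $\xi\in\mathbb Z/q\mathbb Z$. Under $Q$, the class equals $\ell\ge1$ with probability $u_\ell$, and the mark is uniform and independent of the class. For a training set $S$, let $h_\ell(S)\in\mathbb Z/q\mathbb Z$ be the sum of the marks of its points of class $\ell$. Define the symmetric score
$$
s((\ell,\xi);S)=
\begin{cases}
L+1-\ell&\text{if }\ell\ge1\text{ and }h_\ell(S)=0,\\
0&\text{if }\ell\ge1,\ h_\ell(S)\ne0\text{ and }h_\ell(S)+\xi\ne0,\\
-1&\text{if }\ell\ge1,\ h_\ell(S)\ne0\text{ and }h_\ell(S)+\xi=0,\\
-2&\text{if }\ell=0.
\end{cases}
$$

\emph{Step 2: a typical event.} Let $n_{\ell,\xi}$ be the number of reference points equal to $(\ell,\xi)$, and let $M_\ell$ be the number of test points of class $\ell$. Call a reference point \emph{$\ell$-crowded} if its class is nonzero and its fold contains another point with class in $[\ell]$. Let $W_\ell$ be the number of such points. By \eqref{eq:masses},
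$$
\E[W_\ell]\le nu\,(m-1)\sum_{\ell'\le\ell}u_{\ell'}\le4\epsilon^{-2}J^{-\epsilon}nu_\ell.
$$
Let $A$ be the event that, for all $\ell\in[L]$ and all $\xi$,
$$
n_{\ell,\xi}\le(1+\epsilon)\frac{nu_\ell}q,\qquad W_\ell\le\frac{nu_\ell}q,\qquad M_\ell\ge(1-\epsilon)Mu_\ell.
$$
Apply Chebyshev's inequality to the binomial counts $n_{\ell,\xi}$ and $M_\ell$, and Markov's inequality to $W_\ell$. A union bound gives
\begin{equation}\label{eq:bad}
\p(A^c)\le\epsilon^{-2}J^{-\epsilon}L(q^2+4q+1)=J^{-\epsilon+o(1)}=o(\alpha).
\end{equation}

\emph{Step 3: a vanishing sum forces a rejection.} Suppose that $A$ occurs and $h_\ell(D)=0$ for some $\ell\in[L]$. Let $x=(\ell,\xi)$ with any mark $\xi$. We ask which reference points $Z_i=(\ell',\xi_i)$, $i\in I_k$, are counted in $T(x)$, that is, satisfy $s_k(Z_i)\ge s_k(x)$. Points of class $0$ never are, and $W_\ell$ points are $\ell$-crowded. For any other point there are three cases.
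\begin{enumerate}[(a)]
\item $\ell'>\ell$. The fold has no point of class $\ell$, so $h_\ell(D_{-k})=0$. Then $s_k(x)=L+1-\ell>s_k(Z_i)$, and the point is not counted.
\item $\ell'<\ell$. Again $s_k(x)=L+1-\ell\ge1$, so the point is counted only if $h_{\ell'}(D_{-k})=0$. It is the only point of its class in the fold, so this means $\xi_i=h_{\ell'}(D)$.
\item $\ell'=\ell$. Now $h_\ell(D_{-k})=-\xi_i$. If $\xi_i\notin\{0,\xi\}$, then $s_k(Z_i)=-1$ and $s_k(x)=0$, so the point is not counted.
\end{enumerate}
Consequently,
$$
T(x)\le W_\ell+\sum_{1\le\ell'<\ell}n_{\ell',h_{\ell'}(D)}+n_{\ell,0}+n_{\ell,\xi}.
$$
Using $A$, \eqref{eq:masses} and $1\le nu_\ell/q$, we get
$$
\pcc(x)\le\frac{u_\ell}q\left(2+(1+\epsilon)\Big(\frac1\epsilon+2\Big)\right)\le\frac{(1+6\epsilon)u_\ell}{q\epsilon}\le(1-\epsilon)\alpha u_\ell\le\frac{\alpha M_\ell}M.
$$
This holds for all $M_\ell\ge1$ test points of class $\ell$. Thus BH makes a rejection, and the false discovery proportion is $1$.

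\emph{Step 4: the probability that some sum vanishes.} Given the classes of the reference points, the sums $h_1(D),\dots,h_L(D)$ are independent. Each is uniform on $\mathbb Z/q\mathbb Z$, or equal to $0$ if its class is empty. At least one of them therefore vanishes with probability at least $1-(1-1/q)^L\ge1-\mathrm e^{-L/q}$. Since $L\ge(1-2\epsilon)\epsilon^{-1}\log J$ and $q\le(1+7\epsilon)/((1-\epsilon)\epsilon\alpha)$,
$$
\frac Lq\ge\frac{(1-2\epsilon)(1-\epsilon)}{1+7\epsilon}\,\alpha\log J\ge(1-10\epsilon)\,\alpha\log J.
$$
By Step 3, \eqref{eq:bad} and the concavity of $y\mapsto1-\mathrm e^{-y}$,
$$
\FDR\ge(1-10\epsilon)\left(1-J^{-\alpha}\right)-o(\alpha).
$$
For $J\ge\mathrm e$ we have $1-J^{-\alpha}\ge\alpha/2$, so the error term is $o(1-J^{-\alpha})$. Hence $\liminf\FDR^*/(1-J^{-\alpha})\ge1-10\epsilon$, and letting $\epsilon\downarrow0$ completes the proof.
\end{proof}

\end{document}
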